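\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}
\newcommand{\pf}[1]{\smallskip{\it Proof of Claim #1.}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newcommand{\pfend}{\hfill$\bigtriangledown$\medskip}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}[corollary]{Definition}
\newtheorem{remark}[corollary]{Remark}

\title[Chaotic Neumann values for the defocusing NLS]{\sc The defocusing nonlinear Schr\"odinger equation with $t$-periodic data: Chaotic Neumann values}
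\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
The large $t$ theory of the defocusing nonlinear Schr\"odinger (NLS) equation on the half-line with periodic Dirichlet data presupposes that the Neumann value becomes periodic too. We prove that this is false in general. There is a nonempty open set of smooth periodic Dirichlet data, containing trigonometric polynomials, for each of which the Neumann value can be made to follow any prescribed sequence of signs, one sign per period, by a suitable choice of Schwartz class initial data. For all but countably many sequences the Neumann value is not even asymptotically almost periodic. The same phenomenon occurs with zero initial data.
\end{abstract}

\maketitle

\noindent
{\small{\sc AMS Subject Classification (2020)}: 35Q55, 37K15, 35B40, 37B10.}

\noindent
{\small{\sc Keywords}: Initial-boundary value problem, time-periodic data, Dirichlet to Neumann map, symbolic dynamics.}

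\section{Introduction}
A wave maker which oscillates periodically at the end of a long channel is expected to produce a periodic motion once the transients have dispersed. For the defocusing NLS equation
\begin{align}\label{nls}
iu_t+u_{xx}-2|u|^2u=0,\qquad x>0,\quad t>0,
\end{align}
this expectation leads to a precise question, raised for instance in Section 3 of \cite{LF2012}: {\it if the Dirichlet datum $g_0(t)=u(0,t)$ is periodic, is the Neumann value $g_1(t)=u_x(0,t)$ asymptotically periodic?} The question matters because the unified method \cite{F1997,FIS2005} involves both boundary values, so that it yields long-time asymptotics only when the large $t$ behavior of $g_1$ is known.

The answer is affirmative for the linearized equation \cite{LFII}, and to third order in perturbation theory for $g_0=\alpha\sin t$ \cite{LF2012}. Assuming an affirmative answer, Lenells and Fokas derived necessary conditions on the limiting pair $\{g_0^b,g_1^b\}$ \cite{LFI} and computed $g_1^b$ from $g_0^b$ to all orders for small data \cite{LFII}. Lenells listed the possible single exponential pairs \cite{Ladm}. In \cite{Lexact}, which is our starting point, he characterized under certain assumptions the periodic pairs that are attained exactly, as a step towards a Dirichlet to Neumann map $g_0^b\mapsto g_1^b$ at large $t$. Further asymptotically periodic solutions were constructed in \cite{Fromm,FLQ}, and decaying data were treated in \cite{AK2015}. For the focusing equation we refer to \cite{BIK2009,BKS2009,KF}. There, stationary solitons show that $g_1^b$ can depend on the initial datum, and the recent survey \cite{AK2026} lists asymptotic periodicity as an open question. Irregular behavior caused by a boundary has been observed numerically for the sine-Gordon equation \cite{ADP}, again in connection with solitons. Equation (\ref{nls}) has no decaying solitons, so it is the natural place to expect an affirmative answer.

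In this paper we show that the answer for (\ref{nls}) is negative. Our main result (Theorem \ref{mainth}) provides a smooth $\tau$-periodic function $g_0$ such that, for {\it every} sequence of signs $\sigma_j=\pm1$, some solution with Dirichlet datum $g_0$ satisfies
$$u_x(0,t)\approx\kappa\sum_{0\le j<t/\tau}\frac{\sigma_j}{(t/\tau-j)^{3/2}}$$
during most of each period, for all time. This property persists under all $C^1$-small perturbations of $g_0$. Asymptotic periodicity is therefore not even true for generic periodic Dirichlet data, and in general there is no Dirichlet to Neumann map at large $t$. Theorem \ref{zeroth} shows that starting from rest does not help.

The mechanism is as follows. Each period consists of a short burst and a long pause. The burst emits a fast wave of wave number $K$ and amplitude $B(t-x/2K)$, which acts on slow waves as the potential $4B^2$. If $B(t)^2=K(T-t)/2$, this potential equals $x$ plus a function of $t$, so it traps slow waves against the boundary. The lowest mode of the trap is a driven anharmonic oscillator. A small additional forcing holds it near a saddle point, where perturbations grow exponentially. During the pause the content of the trap disperses, but near the boundary it decays only like $t^{-3/2}$. The next burst can therefore amplify what is left of the previous one to full size, and this produces a horseshoe.

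We use Wa\.zewski's principle \cite{W} and invariant cones \cite{Moser} for the oscillator, and the equivalence of a linear potential with an accelerated frame \cite{CL}. Integrability serves to control the radiation which accumulates from infinitely many bursts. Here we use the Riccati equation for the quotient $b/a$ of the spectral functions, in the spirit of \cite{LFII,Lexact}. As in \cite{BFS2003}, the Neumann value is recovered from the global relation by Abel inversion and by the symmetry $k\to-k$.

\section{Main results}
We use the notion of solution from \cite{Lexact}.

\begin{definition}\upshape\label{soldef}
A smooth function $u:[0,\infty)^2\to\C$ satisfying (\ref{nls}) is a {\it solution of the NLS in the quarter plane} if $u(\cdot,t)\in\mathcal S([0,\infty))$ for every $t\geq0$ and $\|u(\cdot,t)\|_{L^1}=O(t)$ as $t\to\infty$.
\end{definition}

\begin{theorem}\label{mainth}
Let $\tau>0$ and $0<\varepsilon\le1/10$. There exist a smooth $\tau$-periodic function $g_0^b$ and constants $\kappa,\delta>0$ with the following property. Let $g_0$ be any smooth function on $[0,\infty)$ with $\|g_0-g_0^b\|_{C^1([0,\infty))}\le\delta$, and let $\{\sigma_j\}_0^\infty$ be any sequence in $\{-1,1\}$. Then there is a solution $u$ of the defocusing NLS in the quarter plane such that $u(0,t)=g_0(t)$ for all $t\geq0$ and
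\begin{align}\label{main}
\bigg|u_x(0,(n+\vartheta)\tau)-\kappa\sum_{j=0}^n\frac{\sigma_j}{(n+\vartheta-j)^{3/2}}\bigg|\le\kappa\varepsilon,\qquad n=0,1,2,\dots,\quad\varepsilon\le\vartheta\le1-\varepsilon.
\end{align}
\end{theorem}

Theorem \ref{mainth} is proved in Section \ref{proof1sec}.

\begin{theorem}[Zero initial data]\label{zeroth}
Let $\tau>0$ and $0<\varepsilon\le1/10$. There exist $\kappa>0$ and a family of smooth $\tau$-periodic functions $g_0^b(t;p)$, vanishing near $t=0$ and depending smoothly on $p$ in a compact interval, with the following property. For every sequence $\{\sigma_j\}_0^\infty$ in $\{-1,1\}$ there is a $p$ such that the solution with $u(x,0)=0$ and $u(0,t)=g_0^b(t;p)$ satisfies (\ref{main}).
\end{theorem}

Theorem \ref{zeroth} is proved in Section \ref{proof2sec}. In Section \ref{conssec} we deduce that these Neumann values are not asymptotically almost periodic unless $\{\sigma_j\}$ is eventually periodic.

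\begin{remark}\upshape
The Dirichlet data constructed here are large. We make no assertion about small data or single exponentials. Nor do we claim that, for a given $g_0$, the initial data in Theorem \ref{mainth} are typical.
\end{remark}

\section{Proof of Theorem \ref{mainth}}\label{proof1sec}

\subsection{Preliminaries}
By the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$, it suffices to treat one period $\tau$. We choose, in this order, a small $r>0$, a small $\eta>0$, and a large $K$. With $\Lambda=\log(1/\eta)$, set
\begin{gather*}
S=\Lambda^4,\qquad T=\eta^{-2}(S+20/r),\qquad R=T^2,\qquad T_1=T^9,\qquad N=\lceil T^{18}\rceil,\\
\tau=e^{\Lambda^3},\qquad k_*=\tau^{-9/10}.
\end{gather*}
The constants $C,c>0$, and those implied by $O(\cdot)$, may depend on $r$ and $\varepsilon$ only; in $O(r)$ and $O(r^2)$ they are absolute. The constants in $C_\eta$ and $O_\eta(\cdot)$ may also depend on $\eta$. The letter $P$ denotes any quantity bounded by a fixed power of $1/\eta$, so that $P\ll e^{c\Lambda^2}\ll\tau^c\ll e^{cS}$. A quantity is $o(1)$ if it tends to zero as $\eta\to0$, provided that $K\geq K_0(\eta)$. We write $\|\cdot\|$ for the norm of $L^2(0,\infty)$ and $k=k_1+ik_2$. We fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.

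Let $g_0$ be smooth, bounded in $C^1$, and zero near $t=0$. By \cite{CB}, equation (\ref{nls}) has a unique global solution in $C_tH^2\cap C^1_tL^2$ with zero initial datum and Dirichlet datum $g_0$. The standard energy estimates for $x^m\partial_t^ju$ show that it is smooth and of Schwartz class in $x$, and that on bounded time intervals it depends continuously on smooth parameters in $g_0$. The balance laws for mass, energy, and momentum give
$$\Big|\frac{d}{dt}\int_0^\infty(|u|^2+|u_x|^2+|u|^4)dx\Big|\lesssim|g_1|,\qquad\Big|\frac{d}{dt}\im\int_0^\infty\bar uu_xdx-|g_1|^2\Big|\lesssim1.$$
Hence $\int_0^t|g_1|^2+\|u\|_{H^1}^2\lesssim t$, $\|xu\|\lesssim t^{3/2}$, and $\|u\|_{L^1}\lesssim\|u\|^{1/2}\|xu\|^{1/2}\lesssim t$. So $u$ is a solution in the sense of Definition \ref{soldef}.

For $u\in L^1(0,\infty)$ and real $k$, let $\mu(k)$ be the value at $x=0$ of the solution of
$$\Psi_x=\begin{pmatrix}-ik&u\\\bar u&ik\end{pmatrix}\Psi,\qquad\Psi e^{ikx\sigma_3}\to I\quad\text{as }x\to\infty.$$
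We call $\mu_{12}/\mu_{22}$ the {\it Weyl function} of $u$; it is the quotient $b/a$ of \cite{FIS2005,Lexact}. It extends analytically to $k_2>0$ and has modulus less than one for $k_2\geq0$. For Schwartz class $u$ it equals $\frac{u(0)}{2ik}+\frac{u'(0)}{4k^2}+O(k^{-3})$ as $k\to i\infty$.

Suppose $u$ solves (\ref{nls}) for $x>X(t)$, and let $\mu(t,k)$ correspond to $u(X(t)+\cdot,t)$. Put $V=-X'$, and let $h_0$ and $h_1$ be the values of $u$ and $u_x+iVu$ at $x=X(t)$. By the Lax pair, $\mu e^{-i(kX+2k^2t)\sigma_3}$ solves
\begin{align}\label{tpart}
\psi_t=A[V,h_0,h_1]\psi,\qquad A[V,h_0,h_1]=\begin{pmatrix}-i(2k^2-Vk+|h_0|^2)&2kh_0+ih_1\\2k\bar h_0-i\bar h_1&i(2k^2-Vk+|h_0|^2)\end{pmatrix}.
\end{align}
This requires only that $u\in C_t(H^2\cap L^1)$ and $u_t\in C_tL^2$. For a vector solution of (\ref{tpart}), $q=\psi_1/\psi_2$ and $\N(\psi)=|\psi_2|^2-|\psi_1|^2$ satisfy
\begin{align}\label{ric}
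q_t&=-2i(2k^2-Vk+|h_0|^2)q+2kh_0+ih_1-(2k\bar h_0-i\bar h_1)q^2,\\\label{weyl}
\partial_t\N(\psi)&=-2k_2\big((4k_1-V)|\psi|^2+4\im(\bar h_0\psi_1\bar\psi_2)\big).
\end{align}
In particular, $\N(\psi)$ is nondecreasing if $k_2\le0$ and $4k_1\geq V+2|h_0|$.

We use three contours, all oriented from left to right. The first is the line $\Gamma=\{k_1+k_2=2R\}$. The other two, $\Sigma$ and $\Sigma'$, are symmetric under $k\to-k$. The right half of $\Sigma$ is the polygon through $0$, $k_*$, $k_*+(1-i)T^{-4}$, $R-iT^{-4}$, continued by a ray of direction $e^{-i\pi/4}$. The right half of $\Sigma'$ is $[0,R]$, continued by a ray of the same direction. The part of the open lower half-plane which lies on or above $\Sigma$ is covered by
$$\D_1=\{k_*\le k_1\le R,\ -T^{-4}\le k_2\le0\},\qquad\D_2=\{k_1\geq R,\ -k_1\le k_2\le0\}.$$
Finally, $\X$ is the space of $C^2$ functions on $[0,\infty)$ with finite norm $\|v\|_\X=\sup(1+x)^4(|v|+|v'|+|v''|)$.

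The proof is divided into twelve claims. The first two are general tools. The first is a Dirac version of Simon's $A$-function construction \cite{Simon}.

\claim1 For $\alpha$ in a small ball about $0$ in $\X$ there is a $u_0\in\X$, depending continuously on $\alpha$, whose Weyl function is $-\int_0^\infty\alpha(x)e^{2ikx}dx$. It satisfies $u_0(0)=\alpha(0)$ and $\|u_0-\alpha\|_\X\le C\|\alpha\|_\X^3$.

\pf1 Let $*$ denote convolution over $[0,y]$ in the second variable. The equation
$$\mathcal A(x,y)=\alpha(x+y)+\int_0^x\overline{\mathcal A(x',0)}\,(\mathcal A*\mathcal A)(x',x+y-x')\,dx',\qquad x,y\geq0,$$
is solved by contraction in the norm $\sup(1+x+y)^4\sum_{j\le2}|\partial_y^j\mathcal A|$, in which the integral is $O(\|\alpha\|_\X^3)$. Put $u_0=\mathcal A(\cdot,0)$. Then $\mathcal A_x=\mathcal A_y+\bar u_0\,\mathcal A*\mathcal A$. Hence $u_0'=\mathcal A_y(\cdot,0)$ and $u_0''=\mathcal A_{yy}(\cdot,0)+|u_0|^2u_0$, which gives the estimate. The function $q=-\int_0^\infty\mathcal A(x,y)e^{2iky}dy$ satisfies $q_x=-2ikq+u_0-\bar u_0q^2$ and tends to zero as $x\to\infty$. For real $k$ this identifies $q(0,k)$ as the Weyl function. \pfend

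\claim2 Let $M\geq R$, $t_*\le T_1$, and $d\in L^\infty(0,t_*)$. Let $y$ be continuous on $[0,t_*]\times\Gamma$ and Lipschitz in $t$ for each $k$. Suppose that
\begin{gather}\label{abelhyp}
|y_t+4ik^2y-d(t)|\le M|k||y|+M|k|^{-1/2}|d(t)|+F(k),\\\nonumber
m:=\sup_\Gamma\big(|k|^2|y(0,k)|+F(k)\big)+\int_\Gamma F(k)\frac{|dk|}{|k|}<\infty.
\end{gather}
Then $k^2y$ is bounded. If moreover $\int_\Gamma y\,dk=0$ for all $t$, then $|d|+|k|^2|y|\le e^{CM^4T_1}m$.

\pf2 Put $\lambda=4ik^2$, $y_0=y(0,\cdot)$, and $\mathcal R=y_t+\lambda y-d$. On $\Gamma$ we have $\re\lambda=4|k|^2-16R^2$. Let $|f|_\rho=\sup_te^{-\rho t}|f(t)|$, where $\rho$ is a large constant times $M^4$. Duhamel's formula gives the first of the inequalities
\begin{align}\label{duh}
|y|_\rho\le|y_0|+C\frac{|d|_\rho+|\mathcal R|_\rho}{|k|^2+\rho},\qquad|\mathcal R|_\rho\le2M|k||y_0|+CM|k|^{-1/2}|d|_\rho+2F,
\end{align}
and the second follows on inserting the first into (\ref{abelhyp}). Thus $k^2y$ is bounded.

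Let $\mathcal If=(\pi t)^{-1/2}*f$ be Abel's operator, whose square is integration from $0$. Then $e^{-\lambda t}=1-\mathcal Ia_\lambda=\mathcal Ib_\lambda$, where $a_\lambda=\lambda\mathcal Ie^{-\lambda t}$ and $b_\lambda=(\pi t)^{-1/2}-a_\lambda$. We have
$$|a_\lambda|\le Ce^{16R^2t}\min(t^{-1/2},|k|^2t^{1/2}),\qquad|b_\lambda|\le Ce^{16R^2t}t^{-1/2}(1+|k|^2t)^{-1}.$$
These bounds are clear for $|k|^2t\le1$. Otherwise, split $\int_0^t(t-t')^{-1/2}e^{-\lambda t'}dt'$ at $t/2$ and integrate the first part by parts. Since $\int_\Gamma e^{-\lambda t}dk=\frac\pi2e^{-i\pi/4}(\pi t)^{-1/2}$, integrating Duhamel's formula over $\Gamma$ and cancelling $\mathcal I$ gives
$$\frac\pi2e^{-i\pi/4}d=\int_\Gamma(a_\lambda y_0-b_\lambda*\mathcal R)\,dk.$$
Therefore, by (\ref{duh}),
$$|d|_\rho\le Cm+C\int_\Gamma\frac{|\mathcal R|_\rho}{|k|+\sqrt\rho}|dk|\le Cm+CM\rho^{-1/4}|d|_\rho.$$
So $|d|_\rho\le Cm$, and (\ref{duh}) completes the proof. \pfend

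\subsection{A model problem with a moving boundary}
Let $X(t)=(T-t)_+^2$, so that $V(t)=2(T-t)_+$. The {\it model problem} is to solve (\ref{nls}) for $x>X(t)$ with
$$\tilde u(X(0)+x,0)=u_0(x),\qquad\tilde u(X(t),t)=h_0(t).$$
We write $\tilde h_1$ for the boundary value of $\tilde u_x+iV\tilde u$.

Let $\lambda_1$ be the lowest Dirichlet eigenvalue of $-\partial_x^2+x$ on $(0,\infty)$, and put $L=-\partial_x^2+x-\lambda_1$. The spectrum of $L$ is discrete. Its domain consists of the $v$ with $v(0)=0$ and $\|v\|_L:=\|v\|_{H^2}+\|xv\|<\infty$. The normalized ground state $\phi>0$ is a shifted Airy function; it satisfies $\phi'(0)=1$ and, as a differential identity, $L\phi'=-\phi$. Define $c_1>0$ by $2c_1^2\int\phi^4dx=1$. Let $t_0\in[1,2/\eta]$ be a delay, to be fixed in Claim 5. For $t\le T$ we put
\begin{gather*}
s=\eta^2(t-t_0),\qquad\theta(t)=\tfrac13(t-T)^3-\lambda_1t-2s,\qquad h_0(t)=c_1\eta^3e^{i\theta(t)}f(s),\\
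\tilde u(X(t)+x,t)=c_1\eta\,e^{i(t-T)x+i\theta(t)}\,\U(x,s),\qquad\U=U+\eta^2f\phi'.
\end{gather*}
The model problem becomes $U(0,s)=0$ and
\begin{align}\label{Ueq}
iU_s=\eta^{-2}LU+(2c_1^2|\U|^2-2)\U-f\phi-i\eta^2f'\phi',\qquad s\le s_T:=\eta^2(T-t_0).
\end{align}
Write $U=z(s)\phi+w$ with $w\perp\phi$. We will see that $z$ nearly solves
\begin{align}\label{ode}
iz'=(|z|^2-2)z-f.
\end{align}
For $f=-1$, the point $z=1$ is a saddle with linearization $i\zeta'=\bar\zeta$.

We now choose $f$. Let $f_0$ be the forcing for which $z=\chi(s)$ solves (\ref{ode}). Let $f_1$ be the forcing for which $\chi(s)e^{s-1-i\pi/4}$ solves the linearization of (\ref{ode}) about $\chi$. Both vanish for $s\le0$, and $f_0=-1$, $f_1=0$ for $s\geq1$. For $|p|\le r/2$ we take
$$f=(f_0+pf_1)\big(1-\chi((s-S)/r^2)\big).$$
Thus $h_0$, extended by zero, is smooth and supported in $[1,T-1]$.

The initial data will be close to multiples of
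$$v_N=\frac12\sum_{j=0}^{N-1}j\varpi_j,\qquad\varpi_j(x)=e^{-2x}\frac{(2x)^j}{j!}.$$
Note that $\|\varpi_j\|_\X\le C(1+j)^4$, $0\le v_N\le x$, and $x-v_N\le e^{-cN}$ for $x\le N/20$. We always assume that, for some $a\in\C$,
\begin{align}\label{data}
u_0(0)=0,\qquad\|u_0-av_N\|_\X\le\tau^{-7/4},\qquad|a|\le\tau^{-3/2}.
\end{align}

\claim3 Let $v=\zeta\phi+\omega$, $\omega\perp\phi$, be a mild $L^2$ solution on $[s_1,s_2]$, $s_2\le s_1+1$, of
$$iv_s=\eta^{-2}Lv+(\alpha_1(s)\phi^2-2)v+\alpha_2(s)\phi^2\bar v+F_1(s)\phi+\eta^2F_2(x,s).$$
Suppose that $\alpha_1$ is real, $|\alpha_j|+|\alpha_j'|\le C$, and $\|v\|+|F_1|+\|F_2\|\le m$. Then
$$\|\omega(s_2)\|^2\le\|\omega(s_1)\|^2+C\eta^2m^2.$$

\pf3 We have $|\zeta'|\le Cm$ and
$$\frac d{ds}\|\omega\|^2=-2\im\Big((\alpha_1\bar\zeta+\bar\alpha_2\zeta)\int\phi^3\omega\,dx+\bar\alpha_2\int\phi^2\omega^2dx\Big)+O(\eta^2m^2).$$
Let $\Pi$ be the projection onto $\phi^\perp$. The operator $\mathcal B=\int_0^\infty e^{-yL}\Pi\phi^2\Pi e^{-yL}dy$ is bounded, real, and symmetric, and $L\mathcal B+\mathcal BL=\Pi\phi^2\Pi$. Since $i\omega_s=\eta^{-2}L\omega+O_{L^2}(m)$,
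\begin{align*}
\int\phi^3\omega\,dx&=i\eta^2\frac d{ds}\int(L^{-1}\Pi\phi^3)\omega\,dx+O(\eta^2m),\\
\int\phi^2\omega^2dx&=i\eta^2\frac d{ds}\int\omega\,\mathcal B\omega\,dx+O(\eta^2m^2).
\end{align*}
An integration by parts in $s$ proves the claim. \pfend

\claim4 As long as $|z|\le2$ and $s\le s_T$, equation (\ref{Ueq}) has a solution which is continuous in $\|\cdot\|_L$ and $C^1$ in $L^2$. It satisfies $\|w\|_L\le C\eta^2$ and $\|w_s\|\le C\eta\sqrt S$, and (\ref{ode}) holds up to $O(\eta^2)$.

\pf4 Cut off the nonlinearity smoothly at a large constant value of $|\U|$. It is then globally Lipschitz on $L^2$. The modified equation has a global solution of the stated regularity, which depends continuously on the data in $L^2$ \cite[Section 6.1]{Pazy}. As long as $|z|\le2$ and $\|w\|_L+\|w_s\|\le1$, the cutoff is inactive. Projecting (\ref{Ueq}) onto $\phi^\perp$ then gives $\|w\|_L\le C\eta^2$. Projecting onto $\phi$ gives (\ref{ode}) up to $O(\eta^2)$, so $|z'|\le C$. Since $\U=z\phi+O_{L^\infty}(\eta^2)$, Claim 3 applies to $v=U_s$ with $m=C$. Initially $\|U_s\|\le P\tau^{-3/2}$. Summing over at most $2S$ unit intervals gives $\|w_s\|^2\le C\eta^2S$, which closes the bootstrap. \pfend

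Write $z=1+e^{-i\pi/4}(\xi_1+i\xi_2)$, and call the rectangle $|\xi_1|\le r$, $|\xi_2|\le r/2$ the {\it block}. At $s=1$ we have $\xi_1=p+O(r^2)$ and $\xi_2=O(r^2)$. In the block, for $1\le s\le S$,
\begin{align}\label{block}
\xi_1'=\xi_1+O(r^2),\qquad\xi_2'=-\xi_2+O(r^2).
\end{align}
So $z$ can leave only through the {\it $\pm$ sides} $\xi_1=\pm r$, and it does so as soon as it reaches one of them. This gives the following form of Wa\.zewski's principle.

\begin{enumerate}[(W)]
\item Let $(u_0,p)$ depend continuously on a parameter in a compact interval, and suppose that at the two endpoints $z$ leaves through opposite sides before time $S$. Then there is a compact subinterval on which $z$ stays in the block for $1\le s\le S$, and at whose endpoints $\xi_1(S)$ takes the values $r$ and $-r$.
\end{enumerate}
Indeed, the parameters for which the first exit occurs through a given side at a time $\le S$ form two disjoint closed sets. Take an interval which joins these sets and whose interior meets neither.

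By (W) with $u_0=0$ and $|p|\le r/4$, there is a $p_*$ for which the solution $U_*$ with zero initial datum stays in the block until time $S$. It does not depend on $t_0$. We call $(u_0,p)$ {\it allowed} if (\ref{data}) holds and $|p-p_*|\le\tau^{-2}$. We call allowed data {\it trapped} if $z$ stays in the block for $1\le s\le S$. The next claim says that the saddle detects the very small number $a$.

\claim5 The delay $t_0$ and a constant $c_0$ with $|c_0|=1$ can be chosen so that the following holds. Call allowed data {\it of type $\pm$} if
$$\pm\re(c_0a)\geq\eta^2\tau^{-3/2},\qquad\text{or if}\qquad u_0=0\ \text{ and }\ p=p_*\pm\tau^{-2}.$$
For data of type $\pm$, $z$ leaves the block through the $\pm$ side before time $S$.

\pf5 Let $v=\zeta\phi+\omega$ be either $U-U_*$, while $z$ is in the block, or a solution of the equation linearized about $U_*$. Write $\zeta=e^{-i\pi/4}(\zeta_1+i\zeta_2)$ and $[v]=|\zeta_2|+\|\omega\|/r$. For $1\le s\le S$ we have $i\zeta'=\bar\zeta+O(r)(|\zeta_1|+[v])$. Over a time $h\le1$, Claim 3 applies with $m=C\|v(s)\|$. Hence
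\begin{align*}
\zeta_1(s+h)&=e^h\zeta_1(s)+O(r)\big(|\zeta_1(s)|+[v(s)]\big),\\
[v(s+h)]&\le[v(s)]+O(r)\big(|\zeta_1(s)|+[v(s)]\big).
\end{align*}
If $v$ lies in the cone $[v]\le|\zeta_1|$, then over one unit of time $\zeta_1$ keeps its sign and at least doubles, and $v$ ends in the smaller cone $[v]\le|\zeta_1|/2$. Outside the cone, $[v]$ grows by a factor of at most $1.1$ per unit of time.

Let $s_*=\lceil\Lambda^2\rceil$, and let $v^+$ be the linearized solution with $v^+(1)=e^{-i\pi/4}\phi$. At time $s_*$ it lies in the smaller cone and has $\zeta_1\geq2^{s_*-1}$. Let $v$ be the linearized response to an initial value $U_0$ at $s=0$ and an increment $p'$ of $p$. Define $\ell\in\R$ by requiring that $v-\ell v^+$ have $\zeta_1(s_*)=0$. Unless it vanishes, $v-\ell v^+$ is then outside the cone at the times $1,\dots,s_*$. Consequently
\begin{align}\label{ell}
|\ell-\zeta_1(1)|\le[v(1)],\qquad\|v(s_*)-\ell v^+(s_*)\|\le C(1.1)^{s_*}(\|U_0\|+|p'|),
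\end{align}
where $\zeta_1$ refers to $v$. Thus $\ell=\re\langle U_0,l\rangle+l_0p'$ with $\|l\|+|l_0|\le C$. If $U_0$ is a multiple of $\phi$, Claim 3 shows that on $[0,1]$ the solution $v$ follows the linearization of (\ref{ode}) up to a relative error $O(\eta)$. The first estimate in (\ref{ell}) and the choice of $f_1$ therefore give $l_0\geq1/2$. Since the linearized flow of (\ref{ode}) is invertible, they also give $|\langle\phi,l\rangle|\geq c$.

Next we choose $t_0$. Let $G(t)=\langle e^{-itL}(e^{iTx}v_N),l\rangle$, so that $|G|\le P$. By the spectral gap, there is a fixed Schwartz function $\varphi$ such that $\int\varphi(t)e^{-itL}dt$ is the projection onto $\phi$. Then
$$\int_\R\varphi(t-1/\eta)G(t)dt=\langle\phi,l\rangle\int_0^\infty e^{iTx}v_N\phi\,dx=\langle\phi,l\rangle\Big(\frac{2}{(-iT)^3}+O(T^{-4})\Big).$$
The contribution from $t\notin[1,2/\eta]$ is smaller than any power of $\eta$. So we can fix $t_0\in[1,2/\eta]$ with $|G(t_0)|\geq cT^{-3}$.

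Since $f=0$ for $s\le0$, allowed data satisfy $U|_{s=0}=c_2\eta^{-1}a\,e^{-it_0L}(e^{iTx}v_N)+O(P\tau^{-7/4})$, where $|c_2|=1/c_1$. Put $c_0=c_2G(t_0)/|c_2G(t_0)|$. Take $U_0=U|_{s=0}$, $p'=p-p_*$, and $\epsilon=\|U_0\|+|p'|$. For data of type $\pm$ we obtain
$$\pm\ell\geq\epsilon/P,\qquad\tau^{-2}\le\epsilon\le P\tau^{-3/2}.$$
Up to time $s_*$, Gronwall's inequality gives $\|U-U_*\|\le e^{Cs_*}\epsilon$. The bound in $H^1$ then gives $\|U-U_*\|_{L^\infty}\le e^{Cs_*}\epsilon^{1/2}$, and hence $\|U-U_*-v\|\le e^{Cs_*}\epsilon^{3/2}\le\epsilon$. By (\ref{block}), $U_*$ has $|\xi_1|\le r/2$ for $1\le s\le S-1$, so $z$ is still in the block at time $s_*$. Since $(2/1.1)^{s_*}\gg P$, (\ref{ell}) shows that $U-U_*$ is in the cone at that time, with $\pm\zeta_1\geq\tau^{-2}$. From then on $\zeta_1$ keeps its sign and doubles in each unit of time. As $2^{S-s_*}\gg\tau^2$, $z$ leaves the block before time $S$, and the sign of $\zeta_1$ determines the side. \pfend

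\claim6 For trapped data, $|z|\le2$ up to time $s_T$, and $z_T:=z(s_T)$ satisfies $||z_T|-1|\le2r$. Suppose that allowed data depend continuously on a parameter in a compact interval and have opposite types at its endpoints. Then there is a compact subinterval on which the data are trapped and $\arg z_T$ varies by more than $4\pi$.

\pf6 While $f$ is being switched off, $z$ changes by $O(r^2)$. During the remaining time, which lies between $20/r-1$ and $20/r$, $|z|$ is constant and $(\arg z)'=2-|z|^2$, up to errors $O(\eta^2)$. This proves the first assertion. For the second, take the subinterval given by Claim 5 and (W). In the block, $|z|=1+(\xi_1+\xi_2)/\sqrt2+O(r^2)$. So in the last stage $|z|\geq1+r/3$ at one endpoint and $|z|\le1-r/3$ at the other. The accumulated arguments differ by at least $(20/r-1)\frac{4r}3-1>4\pi$. \pfend

\claim7 For trapped data, the model solution exists for $0\le t\le T_1$, with $|\tilde h_1|\le1$ and $\int_T^{T_1}|\tilde h_1|dt\le\eta^{2/3}$. The transfer matrix $Z=\tilde Z(k)$ of $\psi_t=A[V,h_0,\tilde h_1]\psi$ over $[0,T]$ satisfies, for $|k_1|\le R$ and $|k_2|\le T^{-4}$,
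\begin{align}\label{Z1}
Z(k)=e^{-i(2k_1^2T-k_1T^2)\sigma_3}+O(\eta),\qquad|Z'(k)|\le CT^3,\qquad|Z''(k)|\le CT^6.
\end{align}
Moreover,
\begin{align}\label{Z2}
(Z^{-1}Z')_{12}(0)=c_3\eta\,(z_T+o(1)),\qquad c_3=-2ic_1e^{i\theta(T)}\int_0^\infty x\phi\,dx.
\end{align}

\pf7 For $t\le T$, Claim 4 gives $|\tilde h_1|+\|\tilde u\|_{L^1}=O(\eta+T\eta^3)$, and in fact $\|\tilde u\|_{L^1}\le C\eta$. For real $k$, the transfer matrix over $[0,t]$ is
\begin{align}\label{Zmu}
\mu(t,k)e^{-i(2k^2t+kX(t)-kX(0))\sigma_3}\mu(0,k)^{-1},\qquad\mu(t,k)=I+O(\eta).
\end{align}
Since $|\partial_kA|\le CT^2$ in the rectangle, variation of constants gives (\ref{Z1}).

We next show that $\int x|w|dx=o(1)$. Put $\epsilon=\eta^3\sqrt S$. On $x\geq1/(2\eta)$ the functions $\phi$ and $\phi'$ are negligible, so (\ref{Ueq}) and Claim 4 give $\|L(\chi(2\eta x-1)\U)\|\le C\epsilon$. As $L\geq1$ on functions supported there, it follows that $\|\chi(2\eta x-1)\U\|_L\le C\epsilon$. Let $\varrho=(x-1/\eta)_+$ and $Y=\|\varrho^2\U\|$. Integration by parts, justified by bounded approximations of $\varrho$, gives
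$$\frac{dY}{dt}\le4\|\varrho\,\U_x\|,\qquad\|\varrho\,\U_x\|^2\le C(\epsilon Y+\epsilon^2).$$
Hence $Y\le CT^2\epsilon$ and $\int\varrho|\U|dx\le C\|\varrho\,\U\|^{1/2}Y^{1/2}\le CT\epsilon=o(1)$. Also $\eta^{-1}\|w\|_{L^1}\le C\eta$, so indeed $\int x|w|dx=o(1)$. The Volterra series now gives
$$(\mu^{-1}\mu_k)_{12}(T,0)=-2i\int_0^\infty x\tilde u(x,T)dx+O(\eta^2)=c_3\eta(z_T+o(1)).$$
Since $\mu(0,k)-I$ and $\mu_k(0,k)$ are $O(P\tau^{-3/2})$, (\ref{Z2}) follows from (\ref{Zmu}).

For $t\geq T$, the odd extension of $\tilde u$ solves NLS on the line. Let $t'=t-T$, $\mathcal J=x+2it'\partial_x$, and $Y_1=\|\tilde u\|_{H^2}+\|\mathcal J\tilde u\|$. Initially $Y_1\le C\eta$, and we have the standard inequalities (cf.\ \cite{HN})
$$\frac{dY_1}{dt}\le C\|\tilde u\|_{L^\infty}^2Y_1,\qquad\|\tilde u\|_{L^\infty}^2\le\frac{CY_1^2}{1+t'}.$$
Since $\eta^2\log T_1=o(1)$, we get $Y_1\le C\eta$ up to time $T_1$, and so $|\tilde h_1|\le C\eta$. Finally,
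$$\frac d{dt}\re\int_0^\infty\overline{\tilde u}\,\mathcal J\tilde u\,dx=-2t'|\tilde h_1|^2.$$
Thus $\int_T^{T_1}(1+t')|\tilde h_1|^2dt\le C\eta^2$, and $\int_T^{T_1}|\tilde h_1|dt\le C\eta\sqrt{\log T_1}\le\eta^{2/3}$. \pfend

\subsection{The Dirichlet datum}
We now imitate the motion of the boundary by a fast wave. Let
$$B(t)=\tfrac12\sqrt{KV(t)}\;\chi(K^{1/8}t-1)\,\chi(K^{1/8}(T-t)-1).$$
In the half-plane $k_1+k_2\geq-4R$ we have $|2k+K|\geq c(|k|+K)$. There, let $\beta(t,k)$ be the small root of $B(1+\beta^2)=(2k+K)\beta$, and define $\Omega$ and $V_K$ by
$$\Omega=2k^2-(2k-K)B\beta=2k^2-B^2(1+\beta^2)+2KB\beta,\qquad\Omega(t,k)-\Omega(t,0)=2k^2-V_K(t,k)k.$$
The root $\beta$ is an analytic function of $B/(2k+K)$, equal to it to first order. Hence, for large $K$,
\begin{align}\label{beta}
|\beta|\le\frac{C_\eta K^{1/2}}{|k|+K},\qquad|\beta_t|\le\frac{C_\eta K^{3/4}}{|k|+K},\qquad|V_K|+|\partial_k(kV_K)|\le CT.
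\end{align}
Also, $|\partial_tV_K|\le C_\eta K^{1/4}$ everywhere and $|\partial_tV_K|\le C_\eta$ on the support of $h_0$. For each $t>0$, $V_K\to V$ locally uniformly in $k$ as $K\to\infty$.

We define the {\it burst} $g(t;p)$ by
$$\Theta(t)=2\int_0^t\big(\Omega(t',0)-|h_0|^2\big)dt',\qquad G_0=Be^{-iK^2t}+e^{-i\Theta}h_0,\qquad\gamma(t)=2\int_0^t|G_0|^2dt',$$
\begin{align}\label{burst}
g(t;p)=e^{-i\gamma(t)}G_0(t).
\end{align}
It is smooth and has compact support in $(0,T)$. An integration by parts in the cross term of $|G_0|^2$ gives
$$(\Theta+\gamma)(T)=2\int_0^T(\Omega(t,0)+B^2)dt+O_\eta(K^{-1/2}).$$
The first term on the right is independent of $p$, is continuous in $K$, and tends to infinity with $K$. We restrict $K$ to the unbounded set on which this term belongs to $4\pi\Z$.

From now on, $u$ is the solution with zero initial datum and Dirichlet datum
\begin{align}\label{g0}
g_0(t)=\sum_{n=0}^\infty g(t-n\tau;p_n)+e(t),\qquad|p_n-p_*|\le\tau^{-2},\qquad|e|+|e'|\le K^{-10},
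\end{align}
where $e$ is smooth and vanishes near $t=0$. All estimates will be uniform in $n$, $\{p_n\}$, and $e$. We call $[n\tau+T,(n+1)\tau]$ the $n$th {\it pause}.

Let $\psi(t,k)$ solve $\psi_t=A[0,g_0,g_1]\psi$ with $\psi(0,k)=(0,1)^T$, and let $Z_n(k)$ be the transfer matrix over $[n\tau,n\tau+T]$. The function $Q=\psi_1/\psi_2$ is meromorphic in $k$, and for $k_2\geq0$ it is the Weyl function of $u(\cdot,t)$. We write $Q_\pm=Q(t,\pm k)$ and $D=Q_+-Q_-$.

\claim8 Let $[t_1,t_2]$ lie in a pause, and let $\Sigma_0$ be $\Sigma$ or $\Sigma'$. Suppose that on $[t_1,t_2]$ we have $|g_1|\le C_\eta$, and $|Q|\le3$ on and above $\Sigma_0$. Put
$$D^0(t,k)=D(t_1,k)\exp\int_{t_1}^t\mathcal L\,dt',\qquad\mathcal L=-4ik^2+i\bar g_1(Q_++Q_-),$$
and $D^1=D-D^0-\frac{kg_0}{i(k^2+1)}$. Fix $h>0$. Then, for $t_1+h\le t\le t_2$, we have $|D^1|\le C_{\eta,h}K^{-10}(1+|k|)^{-3}$ on $\Sigma_0$, and
\begin{align}\label{cauchy}
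Q(t,k)&=\frac{g_0(t)}{2i(k+i)}+\frac1{2\pi i}\int_{\Sigma_0}\frac{(D^0+D^1)(t,k')}{k'-k}dk'\qquad\text{for $k$ above $\Sigma_0$},\\\label{g1}
g_1(t)&=\frac{2i}\pi\int_{\Sigma_0}kD^0(t,k)dk+O_{\eta,h}(K^{-10}).
\end{align}

\pf8 By (\ref{ric}), $D_t=\mathcal LD+4kg_0-2i|g_0|^2D-2k\bar g_0(Q_+^2+Q_-^2)$. Hence
$$|D^1_t-\mathcal LD^1|\le C_\eta K^{-10}\big((1+|k|)^{-1}+|D|+|k|(|Q_+|^2+|Q_-|^2)\big).$$
For $k\in\Sigma_0$ with $|k|\geq C_\eta$, we have $\re\mathcal L\le-2|k|^2$, and (\ref{ric}) gives $|Q_\pm|\le3e^{-|k|^2(t-t_1)}+C_\eta/|k|$. The bound on $D^1$ follows from Duhamel's formula. The function $\check Q=Q-\frac{g_0}{2i(k+i)}$ is bounded and analytic above $\Sigma_0$, it tends to zero as $k\to i\infty$, and $\check Q(k)-\check Q(-k)=D^0+D^1$. Cauchy's formula for $\check Q(k)$ above $\Sigma_0$ and for $\check Q(-k)$ below $\Sigma_0$ gives (\ref{cauchy}). Comparing the coefficients of $k^{-2}$ as $k\to i\infty$ gives (\ref{g1}). \pfend

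\subsection{The solution during a burst}
We say that allowed data $(u_0,p_n)$ {\it match} period $n$ if the Weyl function $\tilde q_0$ of $u_0$ extends analytically to $k_1+k_2\geq R$, satisfies $|\tilde q_0|\le|k|^{-2}$ there, and
\begin{align}\label{match}
\Big|Q(n\tau,k)-\frac{g_0(n\tau)}{2ik}-\tilde q_0(k)\Big|\le e^{-N}|k|^{-2},\qquad k\in\Gamma.
\end{align}
We call period $n$ {\it regular} if it is matched by trapped data, and we then write $z_n$ for the value of $z_T$ for these data.

\claim9 Let $K\geq K_0(\eta)$. Suppose that period $n$ is regular and that $\N(\psi(n\tau,k))\geq0$ in $\D_2$. Then:
\begin{enumerate}[$(i)$]
\item $Z=Z_n$ satisfies (\ref{Z1}) and (\ref{Z2}) with $z_T=z_n$.
\item $\N(Z_n(k)\xi)\geq\N(\xi)$ for $k\in\D_2$ and $\xi\in\C^2$.
\item On $[n\tau+T,n\tau+T_1]$ we have $|g_1|\le C_\eta$ and $\int|g_1|dt\le\eta^{1/2}$.
\end{enumerate}

\pf9 We measure time from $n\tau$. We use repeatedly that a function which is bounded and analytic above $\Gamma$, and integrable on $\Gamma$, has zero integral over $\Gamma$.

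{\it Step 1: the model.} Let $\tilde q$ solve (\ref{ric}) with coefficients $(V,h_0,\tilde h_1)$ and initial value $\tilde q_0$. For $k_2\geq0$ it is a Weyl function, and for $k_2\le0$ we can use (\ref{weyl}). Thus $|\tilde q|\le1$ on and above $\Gamma$. On $\Gamma$, the function $\tilde y=\tilde q-\frac{h_0}{2ik}$ satisfies $|\tilde y_t+4ik^2\tilde y|\le CT|k||\tilde y|+CT^2$. Using Gronwall's inequality for $|k|\geq4R$, we find
\begin{align}\label{ytilde}
|\tilde y|\le CT^4|k|^{-2},\qquad|\tilde q|\le CT^2|k|^{-1},\qquad\int_\Gamma\tilde y\,dk=0.
\end{align}

{\it Step 2: removing the fast wave.} Define $\hat h_0$ and $\hat h_1$ by
$$e^{i\gamma}g_0=Be^{-iK^2t}+e^{-i\Theta}\hat h_0,\qquad e^{i\gamma}g_1=iKBe^{-iK^2t}+e^{-i\Theta}\hat h_1.$$
Then $\hat h_0=h_0+O_\eta(K^{-9})$ in $C^1$. Put
$$\hat\psi=e^{i\Theta\sigma_3/2}E^{-1}e^{i\gamma\sigma_3/2}\psi,\qquad E=\frac{I+\beta H}{\sqrt{1-\beta^2}},\qquad H=\begin{pmatrix}0&-ie^{-iK^2t}\\ie^{iK^2t}&0\end{pmatrix}.$$
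The factor $e^{i\gamma\sigma_3/2}$ removes $|g_0|^2$ from the diagonal of $A$, up to $O_\eta(K^{-9})$. What remains is $A^b+A^o$. Here $A^o$ is off-diagonal and contains $\hat h_0$ and $\hat h_1$, and
$$A^b=-2ik^2\sigma_3+(2k-K)B\begin{pmatrix}0&e^{-iK^2t}\\e^{iK^2t}&0\end{pmatrix}.$$
The equation for $\beta$ gives
$$E^{-1}A^bE-E^{-1}E_t=-i\Omega\sigma_3-\frac{\beta_tH}{1-\beta^2},\qquad E^{-1}A^oE=\frac{A^o+\beta[A^o,H]-\beta^2HA^oH}{1-\beta^2},$$
and $[A^o,H]$ is diagonal. Therefore $\hat\psi_t=\hat A\hat\psi$ with $\hat A=A[V_K,\hat h_0,\hat h_1]+\mathcal E$, where
\begin{align}\label{calE}
\begin{split}
|\mathcal E_{11}|+|\mathcal E_{22}|&\le C_\eta\big(|\beta|(|k|+|\hat h_1|)+K^{-9}\big),\\
|\mathcal E_{12}|+|\mathcal E_{21}|&\le C_\eta\big(|\beta|^2(|k|+|\hat h_1|)+|\beta|+|\beta_t|\big).
\end{split}
\end{align}
At $t=0$ we have $\hat\psi=\psi$. For $t\geq T$, $\hat\psi$ and $\psi$ differ by a constant diagonal unitary matrix, which tends to $I$ as $K\to\infty$.

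{\it Step 3: a bound uniform in $K$.} Let $q=\hat\psi_1/\hat\psi_2$, and let $t_K\le T_1$ be maximal such that
\begin{align}\label{boot}
|q-\tilde q|\le|k|^{-1/2}\quad\text{on }[0,t_K]\times\Gamma.
\end{align}
By (\ref{weyl}), $|Q|\le1$ for $k_2\le0$ and $k_1\geq\sup|g_0|$. So $|Q|\le1$ on and above $\Gamma$ outside a compact set. For fixed $K$, (\ref{ric}) then shows that $kQ$, and hence $kq$, is bounded on the ends of $\Gamma$, uniformly for $t\le T_1$. Consequently $t_K>0$, and if $t_K<T_1$, then equality holds in (\ref{boot}) at some point $(t_K,k_K)$.

For $t\le t_K$ we have $|Q|\le3$ on $\Gamma$. So no zero of $\psi_2$ can enter the half-plane above $\Gamma$, and there is none at $t=0$. By the maximum principle, $Q$ and $q$ are bounded and analytic in this half-plane. Put
$$y=q-\frac{\hat h_0}{2ik}-\frac{V_K\hat h_0}{4ik^2}.$$
The equation for $q$ is (\ref{ric}) with the additional terms $\mathcal E_{12}+(\mathcal E_{11}-\mathcal E_{22})q-\mathcal E_{21}q^2$. On $\Gamma$ we have $|q|+|\beta|\le C_\eta|k|^{-1/2}$, $|q|\le|y|+C_\eta/|k|$, and $|\beta_t|\le C_\eta|k|^{-1/4}$. By (\ref{beta}) and (\ref{calE}), $y$ therefore satisfies (\ref{abelhyp}) with
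$$d=i\hat h_1,\qquad M=C_\eta,\qquad F=C_\eta\Big(|k|^{-1/4}+\frac{K|k|}{(|k|+K)^2}\Big).$$
In view of (\ref{match}), $m\le C_\eta$. The first part of Claim 2 shows that $y$ is integrable on $\Gamma$, so its integral vanishes. The second part gives
\begin{align}\label{unif}
|\hat h_1|+|k|^2\Big|q-\frac{\hat h_0}{2ik}\Big|\le C_\eta,\qquad\int_\Gamma\Big(q-\frac{\hat h_0}{2ik}\Big)dk=0,\qquad t\le t_K.
\end{align}
In particular, $|k_K|\le C_\eta$.

{\it Step 4: the limit $K\to\infty$.} Suppose that the claim fails along a sequence $K\to\infty$, with all data allowed to vary. After passing to a subsequence, $p_n$, $t_K$, and $k_K$ converge; $\hat h_1$ (extended by zero beyond $t_K$) and $\tilde h_1$ converge weak-$*$; and $Q(0,\cdot)$ and $\tilde q_0$ converge locally uniformly on $\Gamma$, by Montel's theorem. By (\ref{calE}) and (\ref{unif}), $\mathcal E\to0$ locally uniformly in $k$. Weak-$*$ convergence of the coefficients of a linear ODE implies uniform convergence of its solutions. So $q$ and $\tilde q$ converge locally uniformly, and both limits solve (\ref{ric}) with the same $V$ and $h_0$. Keeping the same names for the limits, $y=q-\tilde q$ and $d=i(\hat h_1-\tilde h_1)$ satisfy
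$$y_t+4ik^2y-d=2i(Vk-|h_0|^2)y-\big(2k\bar h_0-i\overline{\tilde h_1}\big)(q+\tilde q)y-\bar dq^2.$$
By (\ref{ytilde}) and (\ref{boot}), this gives (\ref{abelhyp}) with $M=CT^2$ and $F=0$. By (\ref{ytilde}), (\ref{unif}), and dominated convergence, $\int_\Gamma y\,dk=0$. Claim 2 and (\ref{match}) yield
\begin{align}\label{close}
|\hat h_1-\tilde h_1|+|k|^2|q-\tilde q|\le e^{CT^{17}-N}\le e^{-N/2}\qquad\text{for the limits.}
\end{align}
This excludes equality in (\ref{boot}), so $t_K=T_1$ for large $K$.

{\it Step 5: conclusion.} We show that $(i)$--$(iii)$ hold far out in the sequence, which is a contradiction. By (\ref{close}) and Gronwall's inequality, the limits of $Z_n$ and $\tilde Z$ differ by at most $e^{CT^5-N/2}$ for $|k|\le2R$. So eventually $|Z_n-\tilde Z|\le1/\tau$ there, and $(i)$ follows from Claim 7 and Cauchy's estimates.

For real $k$, the flow of $\hat A$ preserves $\N$. In $\D_2$, the formulas of Step 2 together with (\ref{beta}) and (\ref{unif}) give $\partial_k\hat A=-4ik\sigma_3+O(T)$ for large $K$. Comparing $\hat A(k)$ with $\hat A(k_1)$, we obtain $\partial_t\N(\hat\psi)\geq|k_2|(8k_1-CT)|\hat\psi|^2\geq0$ for every solution $\hat\psi$. This proves $(ii)$.

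By $(ii)$ and (\ref{weyl}), $|Q|\le1$ on and above $\Sigma'$ for $T\le t\le T_1$, and $|g_1|=|\hat h_1|\le C_\eta$. So (\ref{g1}) holds with $\Sigma_0=\Sigma'$. The integral in (\ref{g1}) is Lipschitz on compact subsets of $(T,T_1]$, uniformly in $K$. Hence $\hat h_1$ converges in $L^1(T,T_1)$, and $(iii)$ follows from (\ref{close}) and Claim 7. \pfend

\subsection{The solution during a pause}
We put $\nu=8|k_1k_2|$ and $\psi^{(j)}(k)=\psi(j\tau,k)$. The key estimate is (\ref{gain}) below: the growth of $\N$ during a pause outweighs its possible decrease during a burst. This controls the influence of all earlier bursts at once.

\claim{10} Suppose that periods $0,\dots,n$ are regular. Then $\N(\psi^{(n+1)})\geq0$ in $\D_1\cup\D_2$, and Claim 8 applies to the whole $n$th pause with $\Sigma_0=\Sigma$. Moreover, the following hold for $T\le t\le\tau$. For $k\in\pm\D_1$,
\begin{gather}\label{growth}
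\psi_2(n\tau+t,k)=\psi_2^{(n)}(k)\,e^{2ik^2(t-T)+i(2k_1^2T-k_1T^2)}(1+o(1)),\\\label{gain}
\N(\psi^{(n+1)})\geq\N(\psi^{(n)})+c\nu\tau|\psi^{(n)}|^2.
\end{gather}
For $k\in\D_1$,
\begin{align}\label{Dsum}
D(n\tau+t,k)=2k\sum_{j=0}^nm_j\rho_j,\qquad\rho_j=\frac{\psi_2^{(j)}(k)\psi_2^{(j)}(-k)}{\psi_2(n\tau+t,k)\psi_2(n\tau+t,-k)},
\end{align}
where
\begin{gather}\label{rho}
|m_j|\le CT^3,\qquad\sum_{j=0}^n|\rho_j|\le Ce^{-\nu(t-T)}\Big(1+\frac1{\nu\tau}\Big),\\\label{mj}
m_j=c_3\eta(z_j+o(1))+O\big(P(|k|+|Q(j\tau,k)|+|Q(j\tau,-k)|)\big).
\end{gather}
Finally, $|D^0(n\tau+t,k)|\le Ce^{-\nu(t-T)}$ on $\Sigma$.

\pf{10} We use induction on $n$, starting from $\N(\psi^{(0)})=1$. Thus $|Q(j\tau,k)|\le1$ in $\pm\D_1$ for $j\le n$, and Claim 9 applies to period $n$. Let $t_2\in(T_1,\tau]$ be maximal such that on $[n\tau+T,n\tau+t_2]$
\begin{align}\label{boot2}
\int|g_1|dt\le2\eta^{1/2},\qquad|g_1|\le C_\eta+1,
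\end{align}
where $C_\eta$ is the constant in Claim 9$(iii)$. Let $T\le t\le t_2$.

In $\pm\D_1$, (\ref{Z1}) gives $|Q|\le2$ at the end of the burst. Afterwards $\partial_t|Q|\le(|g_1|+2|ke|)(1+|Q|^2)$, so $|Q|\le3$. Then (\ref{Z1}) and the second row of (\ref{tpart}) give (\ref{growth}). In $\D_2$, Claim 9$(ii)$ and (\ref{weyl}) give $\N(\psi)\geq0$. So Claim 8 applies, and the bound on $D^0$ follows from (\ref{boot2}).

For $k\in\D_1$, let $W=\det(\psi(\cdot,k),\psi(\cdot,-k))$. Then $W(0)=0$ and $D=W/(\psi_2(\cdot,k)\psi_2(\cdot,-k))$. During the $j$th burst, $W$ increases by
$$\det\Big(\big(Z_j(-k)^{-1}Z_j(k)-I\big)\psi^{(j)}(k),\ \psi^{(j)}(-k)\Big).$$
Here $Z_j(-k)^{-1}Z_j(k)-I$ is $O(T^3|k|)$, and it equals $2k(Z_j^{-1}Z_j')(0)+O(P|k|^2)$. During a pause, $A$ is even in $k$ except for the terms containing $e$. So $W$ changes by only $O_\eta(K^{-10})|k||\psi^{(j)}(k)||\psi^{(j)}(-k)|$ in the $j$th pause. Summing the increments gives (\ref{Dsum}), (\ref{mj}), and $|m_j|\le CT^3$. By (\ref{gain}) for the earlier periods,
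$$\sum_{j<n}|\psi^{(j)}(\pm k)|^2\le\frac C{\nu\tau}|\psi_2^{(n)}(\pm k)|^2.$$
The Cauchy--Schwarz inequality and (\ref{growth}) complete the proof of (\ref{rho}).

We now estimate (\ref{g1}) for $T_1\le t\le t_2$. The part $|k|\le2k_*$ of $\Sigma$ contributes $O(k_*^2)$. On the rest of the first slanted segment we have $\nu\geq c|k|^2$, and (\ref{Dsum}) and (\ref{rho}) give
\begin{align}\label{Dbound}
|D^0(n\tau+t,k)|\le CT^3|k|e^{-c|k|^2t}\Big(1+\frac1{\tau|k|^2}\Big)+O_\eta(K^{-10}).
\end{align}
This part contributes $O(T^3t^{-3/2})$. Beyond it, $\nu\geq cT^{-4}|k|\geq cT^{-8}$, and the contribution is at most $Pe^{-cT^{-8}t}\le t^{-3/2}$. Thus
$$|g_1(n\tau+t)|\le C(k_*^2+T^3t^{-3/2}),\qquad T_1\le t\le t_2.$$
The integral of the right-hand side over $[T_1,\tau]$ is $O(T^{-3/2})$. This improves (\ref{boot2}), so $t_2=\tau$.

It remains to prove (\ref{gain}), which also gives $\N(\psi^{(n+1)})\geq0$ in $\D_1$. Since $Z_n(k_1)$ preserves $\N$, the burst decreases $\N$ by at most $CT^3|k_2||\psi^{(n)}|^2$. By (\ref{weyl}) and (\ref{growth}), the pause increases it by at least $c\nu\tau|\psi^{(n)}|^2$. As $|k_1|\tau\geq\tau^{1/10}\gg T^3$, (\ref{gain}) follows. \pfend

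\claim{11} Suppose that periods $0,\dots,n$ are regular, and let $c_4=c_3e^{-i\pi/4}/(4\sqrt\pi)$. Then, uniformly in $n$ and $\varepsilon\le\vartheta\le1$,
\begin{align}\label{asym}
g_1((n+\vartheta)\tau)=c_4\eta\tau^{-3/2}\bigg(\sum_{j=0}^n\frac{z_j}{(n+\vartheta-j)^{3/2}}+o(1)\bigg).
\end{align}

\pf{11} We use (\ref{g1}), in which the two halves of $\Sigma$ contribute equally. By the estimates in the preceding proof, the parts $|k|\le\tau^{-2/3}$ and $|k|\geq\tau^{-1/3}$ contribute $O(P\tau^{-5/3})$, which is negligible. Let $k$ lie in the remaining part of the right half.

The same estimates show that $\int_\Sigma|D^0||dk|\le Ck_*$ at the end of each pause. By (\ref{cauchy}), $|Q(j\tau,iy)|\le Ck_*/y\le\tau^{-1/5}$ for $j\le n$ and $|k|/2\le y\le2|k|$. Moreover, $|Q(j\tau,k')|\le1$ for $|k|/2\le|k'|\le2|k|$ and $-\pi/3\le\arg k'\le\pi$. The two-constants theorem gives $|Q(j\tau,\pm k)|\le\tau^{-c}$. So (\ref{mj}) becomes $m_j=c_3\eta(z_j+o(1))$.

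Put $\hat k=\sqrt\tau\,k$. By (\ref{rho}) and (\ref{growth}),
$$|\hat k|^2\sum_j|\rho_j|\le Ce^{-c|\hat k|^2},\qquad\rho_j=e^{-4i\hat k^2(n+\vartheta-j)}(1+o(1))^{n-j+1}.$$
The second relation shows that $\sum_j|\rho_j-e^{-4i\hat k^2(n+\vartheta-j)}|=o(1)$, uniformly in $n$, when $\hat k$ is bounded away from zero. The first controls small and large $\hat k$. Hence
$$g_1((n+\vartheta)\tau)=\frac{8i}\pi c_3\eta\tau^{-3/2}\bigg(\sum_{j=0}^nz_j\int_0^{\infty e^{-i\pi/4}}\hat k^2e^{-4i\hat k^2(n+\vartheta-j)}d\hat k+o(1)\bigg).$$
The integral equals $\frac{\sqrt\pi}{32}e^{-3\pi i/4}(n+\vartheta-j)^{-3/2}$. \pfend

\claim{12} Suppose that periods $0,\dots,n$ are regular. Then period $n+1$ is matched by allowed data $(u_0,p_{n+1})$ with $a=g_1((n+1)\tau)+O_\eta(K^{-10})$. The function $u_0\in\X$ depends continuously on $p_0,\dots,p_n$.

\pf{12} Evaluate $D^0$ at time $(n+1)\tau$, and define
$$a=\frac{2i}\pi\int_\Sigma kD^0dk,\qquad\alpha(x)=-\frac1\pi\sum_{j=0}^{N-1}\varpi_j(x)\int_\Sigma(1-ik)^jD^0dk.$$
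By (\ref{g1}) and (\ref{asym}), $|a|\le C\eta\tau^{-3/2}$. For $k\in\Sigma$ we have $(1+|k|)^N\le2$ if $|k|\le\tau^{-1/3}$, and $\nu\tau\geq c\tau^{2/3}|k|\gg N|k|$ otherwise. So Claim 10 and (\ref{Dbound}) give
$$\int_\Sigma(1+|k|)^N|D^0||dk|\le1,\qquad\int_\Sigma|k|^2(1+|k|)^N|D^0||dk|\le P\tau^{-2}.$$
Since $D^0$ is odd, $\int_\Sigma D^0dk=0$. Expanding $(1-ik)^j$ to first order, we obtain $\alpha(0)=0$ and $\|\alpha-av_N\|_\X\le P\tau^{-2}$. The function $u_0$ provided by Claim 1 therefore satisfies (\ref{data}). Its Weyl function is
$$\tilde q_0(k)=\frac1{2\pi}\sum_{j=1}^{N-1}\int_\Sigma\frac{(1-ik')^jD^0(k')}{(1-ik)^{j+1}}dk'=\frac1{2\pi i}\int_\Sigma\bigg(1-\Big(\frac{1-ik'}{1-ik}\Big)^N\bigg)\frac{D^0(k')}{k'-k}dk'.$$
The first expression shows that $|\tilde q_0|\le|k|^{-2}$ for $k_1+k_2\geq R$. We compare the second with (\ref{cauchy}) on $\Gamma$, whose distance from $\Sigma$ exceeds one. Since $D^1$ is odd and $\frac1{k'-k}=-\frac1k-\frac{k'}{k^2}+\frac{k'^2}{k^2(k'-k)}$, the Cauchy integral of $D^1$ is $O_\eta(K^{-10})|k|^{-2}$. So the left-hand side of (\ref{match}), for period $n+1$, is at most $|1-ik|^{-N}+O_\eta(K^{-10})|k|^{-2}\le e^{-N}|k|^{-2}$. Continuity follows from that of $g_1$ and dominated convergence. \pfend

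\subsection{Choice of the parameter}\label{choicesec}
Fix $e$ and the signs $\{\sigma_j\}$. In (\ref{g0}), take
\begin{align}\label{pn}
p_0=p\in I_0:=[p_*-\tau^{-2},p_*+\tau^{-2}],\qquad p_n=p_*\quad\text{for }n\geq1.
\end{align}
Period $0$ is matched by $u_0=0$, and for later periods we use the matching data of Claim 12. If periods $0,\dots,n$ are regular, we put
$$\hat z_j=\frac{c_0c_4}{|c_4|}z_j,\qquad x_j=\re\hat z_j,\qquad\Xi_n=\sum_{j=0}^n\frac{x_j}{(n+1-j)^{3/2}},\qquad\kappa=|c_4|\eta\tau^{-3/2}.$$
Note that $|c_4|$ is a positive absolute constant. By Claims 11 and 12, the data matching period $n+1$ satisfy
\begin{align}\label{next}
\re(c_0a)=\kappa(\Xi_n+o(1)).
\end{align}
Furthermore, with $\Xi_{-1}=0$,
$$\Xi_n-2^{-3/2}\Xi_{n-1}=x_n+\sum_{j=1}^n\big((j+1)^{-3/2}-(2j)^{-3/2}\big)x_{n-j}.$$
The coefficients in the sum are nonnegative, and their total is at most $(1-2^{-3/2})\sum_{j\geq1}j^{-3/2}-1<0.7$. Therefore
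\begin{align}\label{deconv}
\max_{j\le n}|x_j|\le5\max_{j\le n}|\Xi_j|.
\end{align}

We construct compact intervals $I_0\supset I_1\supset\cdots$ with the following properties:
\begin{enumerate}[$(a)$]
\item For $p\in I_n$ and $j<n$, period $j$ is regular, $|\Xi_j|\le r$, and $\sigma_j\im\hat z_j>0$.
\item The data matching period $n$ have opposite types at the endpoints of $I_n$.
\end{enumerate}
Both properties hold for $n=0$. Suppose that $I_n$ has been constructed. By Claim 6, it has a subinterval on which period $n$ is regular, $||\hat z_n|-1|\le2r$, and $\arg\hat z_n$ varies by more than $4\pi$. On a smaller subinterval, $\sigma_n\arg\hat z_n$ stays in $[\pi/4,3\pi/4]$ modulo $2\pi$ and runs from one end of this range to the other. There $x_n$ takes values above $1/2$ and below $-1/2$, while $|\Xi_n-x_n|\le9r$ by (\ref{deconv}). So there is a further subinterval $I_{n+1}$ on which $|\Xi_n|\le r$, and at whose endpoints $\Xi_n$ equals $r$ and $-r$. This gives $(a)$ for $n+1$, and (\ref{next}) gives $(b)$.

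Let $p\in\bigcap_nI_n$. Then every period is regular, and $(a)$ and (\ref{deconv}) give $\hat z_j=i\sigma_j+O(r)$ for all $j$. By (\ref{asym}),
\begin{align}\label{final}
-ic_0\,g_1((n+\vartheta)\tau)=\kappa\bigg(\sum_{j=0}^n\frac{\sigma_j}{(n+\vartheta-j)^{3/2}}+\varepsilon^{-3/2}O(r)+o(1)\bigg),\qquad\varepsilon\le\vartheta\le1.
\end{align}
For $r$ and then $\eta$ small, the error inside the parentheses is at most $\varepsilon/2$.

We finally discard the first burst, which is the only one that depends on $p$. Define
$$g_0^b(t)=-ic_0\sum_{n\in\Z}g(t+T-n\tau;p_*).$$
The function $-ic_0u(x,t+T)$ is a solution of the NLS in the quarter plane with Dirichlet datum $g_0^b(t)-ic_0e(t+T)$. Since $T/\tau=o(1)$, it satisfies (\ref{main}). If $\delta$ is a small multiple of $K^{-10}$, then every smooth function within $\delta$ of $g_0^b$ in $C^1([0,\infty))$ has this form with $e$ as in (\ref{g0}): one only has to extend $e$ smoothly to $[0,T]$ so that it vanishes near $0$. This proves Theorem \ref{mainth}. \proofend

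\section{Proof of Theorem \ref{zeroth}}\label{proof2sec}
Take $e=0$ in (\ref{g0}), and replace (\ref{pn}) by $p_n=p\in I_0$ for all $n\geq0$. Claims 1--12 were proved for arbitrary $p_n\in I_0$. For $n\geq1$, the type of the matching data is determined by $a$ alone, through (\ref{next}). So the construction in Section \ref{choicesec} applies unchanged and gives a $p$ for which (\ref{final}) holds. The solution $-ic_0u$ vanishes at $t=0$ and satisfies (\ref{main}). Its Dirichlet datum is
$$g_0^b(t;p)=-ic_0\sum_{n\in\Z}g(t-n\tau;p),$$
which is smooth in $(t,p)$, has period $\tau$, and vanishes near $t=0$. \proofend

\section{Nonperiodic Neumann values}\label{conssec}
We spell out what the theorems imply for the question in the introduction. A function is {\it asymptotically almost periodic} if it differs from a Bohr almost periodic function by a function which tends to zero. This includes convergence, at any rate, to a continuous periodic function of any period or to a quasiperiodic function.

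\begin{corollary}\label{cor}
Let $\tau>0$.

$(a)$ There is a nonempty set of smooth $\tau$-periodic functions, open in the $C^1$ topology, each of which is the Dirichlet datum of uncountably many solutions of the defocusing NLS in the quarter plane with the following properties: no Neumann value is asymptotically almost periodic, and the difference of two of them never tends to zero. This set contains trigonometric polynomials.

$(b)$ There are smooth $\tau$-periodic Dirichlet data for which the solution with zero initial datum has a Neumann value that is not asymptotically almost periodic.
\end{corollary}

\noindent{\it Proof.} Take $\varepsilon=\vartheta=1/10$ in (\ref{main}). Since $\sum_{j\geq1}j^{-3/2}+1/10<10^{1/2}$,
\begin{align}\label{sample}
\Big|\frac{u_x(0,(n+\frac1{10})\tau)}{10^{3/2}\kappa}-\sigma_n\Big|<\frac1{10},\qquad n\geq0.
\end{align}
The restriction of an almost periodic function to an arithmetic progression has almost periods $m\geq1$ of any accuracy. If the Neumann value is asymptotically almost periodic, (\ref{sample}) therefore forces $\sigma_{n+m}=\sigma_n$ for some $m\geq1$ and all large $n$. Only countably many sequences have this property. By (\ref{sample}), sequences which differ in infinitely many places give Neumann values whose difference does not tend to zero. Since trigonometric polynomials are dense in $C^1$, $(a)$ follows from Theorem \ref{mainth}. In the same way, $(b)$ follows from Theorem \ref{zeroth}. \proofend

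\subsection{Example}
Let $\sigma_n=1$ if $n$ is prime and $\sigma_n=-1$ otherwise. By Theorem \ref{zeroth} and (\ref{sample}), there is a smooth wave maker of period $1$ which, started from rest, produces a solution such that $\re u_x(0,n+\frac1{10})>0$ exactly when $n$ is prime.

\end{document}
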